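\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\hd}{{\rm hd}}
\newcommand{\hL}{{\rm hL}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\End}{{\rm End}}
\newcommand{\Atom}{{\rm Atom}}
\newcommand{\Ded}{{\rm Ded}}
\newcommand{\bd}{{\rm bd}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\Dom}{{\rm Dom}}
\newcommand{\Rang}{{\rm Rang}}
\newcommand{\bB}{{\mathbb B}}
\newcommand{\bU}{{\bf U}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}

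\title[Short constructions of Boolean algebras]{Short constructions of
Boolean algebras for cardinal invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shelah proved in ZFC that a superatomic Boolean algebra can have fewer
automorphisms than elements. We give a short proof of the full theorem which
needs no partition relations and no induction along a tree. We also give short
proofs of the other two theorems of his paper, on entangled sequences of
linear orders and on the non-attainment of spread.
\end{abstract}

\maketitle

\section*{Annotated Content}
\begin{enumerate}
\item[\S1] {\em A superatomic algebra with few automorphisms.}

\noindent We prove \cite[Theorem 2.2]{Sh641}, which we regard as the main
theorem of that paper; it settles Problems 76 and 80 of Monk \cite{M}. The
algebra is generated by a tree and an almost disjoint family. In \cite{Sh641}
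much of the work goes into making the two compatible. We show that no
compatibility is needed.

\item[\S2] {\em On entangled sequences.}

\noindent We prove \cite[Theorem 3.3]{Sh641}. An explicit formula for the
points which a new order has to avoid replaces the analysis by elementary
submodels.

\item[\S3] {\em On spread which is not attained.}

\noindent We prove \cite[Theorem 4.2]{Sh641}, using the algebra generated by
the principal initial segments of a partial order. The variables of a Boolean
term can then be treated one at a time, so no $\Delta$-systems occur.
\end{enumerate}
The sections are independent, and none relies on a result of \cite{Sh641}.
Beyond textbook facts we quote one theorem on the existence of scales. It is
needed only for \ref{strong}, and \cite{Sh641} quotes it for the same purpose.

\section{A superatomic algebra with few automorphisms}

Problem 80 of \cite{M} asks whether $|\Aut(\bB)|<|\bB|$ is possible for an
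infinite superatomic $\bB$. Shelah \cite[\S2]{Sh641} produced an example from
each tree as in \ref{hyp1} below. Recall that $\bB$ is {\em superatomic\/} if
$\bB/I$ has an atom for every proper ideal $I$, and that two sets are {\em
almost disjoint\/} if their intersection is finite.

\begin{hypothesis}
\label{hyp1}
\begin{enumerate}
\item[$(\alpha)$] $\mu>\cf(\mu)=\aleph_0$ is a strong limit cardinal and
$\lambda=2^\mu$. Thus $2^{\aleph_0}<\lambda=\mu^{\aleph_0}$.
\item[$(\beta)$] $T$ is a tree of height $\kappa$ with $|T|\le\lambda$, and it
has exactly $\chi$ branches of length $\kappa$, where $\chi>\lambda$.
\end{enumerate}
\end{hypothesis}

\begin{theorem}[Shelah]
\label{main}
Under \ref{hyp1}, some superatomic Boolean algebra $\bB$ satisfies
\[|\bB|=\chi\quad\mbox{ and }\quad
|\Atom(\bB)|=|T|+\mu\le|\Aut(\bB)|\le\lambda.\]
Moreover, each automorphism of $\bB$ moves fewer than $\mu$ atoms.
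\end{theorem}

\begin{proof}
Let $X=T\times\mu$, so $|X|=|T|+\mu$ and $|X|^\mu=\lambda$. The first claim
makes no use of the order of $T$.

\begin{claim}
\label{family}
There is an almost disjoint family $\cA\subseteq[X]^{\aleph_0}$ such that, if
a permutation $\pi$ of $X$ moves at least $\mu$ points, then for some
$y\in\cA$ the set $\pi[y]$ is almost disjoint from all members of $\cA$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $\langle g_\alpha:\alpha<\lambda\rangle$ list the bijections between two
disjoint members of $[X]^\mu$. We choose
$y_\alpha\in[\Dom(g_\alpha)]^{\aleph_0}$ recursively, keeping the sets
$y_\alpha\cup g_\alpha[y_\alpha]$ pairwise almost disjoint. At stage $\alpha$
identify $\Dom(g_\alpha)$ with ${}^{\omega>}\mu$. As $y$ runs through the
$\lambda$ branches of ${}^{\omega>}\mu$, the sets $y\cup g_\alpha[y]$ are
pairwise almost disjoint. A countable set has infinite intersection with at
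most $2^{\aleph_0}$ of them, since those intersections are distinct. So the
earlier stages exclude at most $|\alpha|\cdot2^{\aleph_0}<\lambda$ branches,
and any other branch serves as $y_\alpha$. Put
$\cA=\{y_\alpha:\alpha<\lambda\}$.

Given $\pi$, take a maximal $D\subseteq X$ with $D\cap\pi[D]=\emptyset$. Every
point moved by $\pi$ lies in $D\cup\pi[D]\cup\pi^{-1}[D]$, so $|D|\ge\mu$.
Hence $\pi$ extends some $g_\alpha$, and $y=y_\alpha$ is as required.
\end{proof}

Let $\bB$ be the algebra of subsets of $X$ generated by the two families
\begin{align*}
\cY&=\{X\}\cup\cA\cup[X]^{<\aleph_0},\\
\cZ&=\{X\}\cup\{s\times\mu: s\mbox{ is an initial segment of a
$\kappa$-branch of }T\},
\end{align*}
where $s$ may be empty or a whole branch. A proper initial segment of a branch
is the set of predecessors of a node, so $|\cZ|=\chi$. As $|\cY|\le\lambda$,
we get $|\bB|=\chi$. The atoms of $\bB$ are the singletons.

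\begin{claim}
\label{super}
For every proper ideal $I$ of $\bB$, the quotient $\bB/I$ has an atom.
\end{claim}

\begin{proof}[Proof of the Claim]
Each of $\cY,\cZ$ is closed under intersection and well founded under
inclusion. Take a minimal $y\in\cY$ with $y\notin I$, and then a minimal
$z\in\cZ$ with $y\cap z\notin I$. By minimality, each generator either
includes $y\cap z$ or meets it in a member of $I$. So $(y\cap z)/I$ is an
atom.
\end{proof}

\begin{claim}
\label{countable}
Every countable $b\in\bB$ is covered by a finite set together with finitely
many members of $\cA$.
\end{claim}

\begin{proof}[Proof of the Claim]
Write $b$ as a Boolean combination of generators, and let $u$ be the union of
the members of $\cY\setminus\{X\}$ which occur in it. Replacing these by
$\emptyset$ gives a set of the form $S\times\mu$ which agrees with $b$ outside
$u$. Since $b$ and $u$ are countable and $\mu$ is not, $S$ is empty. Thus
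$b\subseteq u$.
\end{proof}

Each automorphism of $\bB$ has the form $b\mapsto\pi[b]$ for a permutation
$\pi$ of $X$. For every $y\in\cA$ we have $\pi[y]\in\bB$, so by
\ref{countable} the set $\pi[y]$ has infinite intersection with a member of
$\cA$. By \ref{family}, $\pi$ moves fewer than $\mu$ points. Hence
$|\Aut(\bB)|\le|X|^\mu=\lambda$. Finally, every transposition of $X$ induces
an automorphism, so $|X|\le|\Aut(\bB)|$.
\end{proof}

\begin{conclusion}
\label{monk}
In ZFC there is an infinite superatomic $\bB$ with
$|\Aut(\bB)|<|\bB|\le|\End(\bB)|$. This answers \cite[Problems 76, 80]{M}.
\end{conclusion}

\begin{proof}
Let $\mu=\beth_\omega$ and $\lambda=2^\mu$, and let $\kappa\le\lambda$ be the
least cardinal with $2^\kappa>\lambda$. Apply \ref{main} to $T={}^{\kappa>}2$.
An infinite algebra $\bB$ has at least $|\bB|$ ultrafilters, and each gives an
endomorphism onto $\{0,1\}$.
\end{proof}

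\begin{remark}
\begin{enumerate}
\item The form of the generators and the counting in \ref{family} are
Shelah's \cite[2.2.1, 2.3(3)]{Sh641}. He requires in addition that each
$y\in\cA$ be included in, or almost disjoint from, each $z\in\cZ$. He arranges
this with the Erd\H{o}s--Rado theorem, polarized partition relations and
Ramsey's theorem, or with Ramsey's theorem alone in the variant
\cite[2.3(3)]{Sh641}, the shortest earlier proof we know of. The requirement
is then used to prove superatomicity by induction on the levels of $T$. Here
\ref{super} replaces both steps.

\item The argument of \ref{super} is the usual one for well founded generating
families; see Bonnet and Rubin \cite{BR}. The claim is also an instance of
Day's theorem \cite{D} that finitely many superatomic subalgebras generate a
superatomic algebra.

\item In later work \cite{Sh704} Shelah showed that a superatomic algebra of
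size $>\beth_4(\sigma)$, with $\sigma$ infinite, has an automorphism moving
more than $\sigma$ atoms. So $\mu$ cannot be lowered in the last sentence of
\ref{main}.

\item A different answer to Problem 76 is proposed in \cite[\S1]{Sh641}: a
superatomic algebra with $\mu$ atoms and more than $2^\mu$ endomorphisms
(Conclusion 1.8 there). That statement cannot hold as printed. The Stone space
of an infinite superatomic $\bB$ with $\mu$ atoms has $|\bB|\le2^\mu$ points
and a dense subset of size $\mu$. So it has at most $2^\mu$ continuous
self-maps, that is, $|\End(\bB)|\le2^\mu$. The answer in \ref{monk}, already
noted in \cite[2.3(1)]{Sh641}, is unaffected.
\end{enumerate}
\end{remark}

\section{On entangled sequences}

We recall the notions used in \cite[\S3]{Sh641}. The cardinals
$\mu,\kappa,\chi,\lambda$ are infinite, and are unrelated to those of \S1.

\begin{definition}
\begin{enumerate}
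\item A sequence $\langle\cI_\alpha:\alpha<\alpha^*\rangle$ of linear orders
of size $\kappa$ is {\em entangled\/} if the following holds. Given distinct
$\alpha_0,\ldots,\alpha_{n-1}<\alpha^*$, one-to-one sequences
$\langle t^\ell_\zeta:\zeta<\kappa\rangle$ in $\cI_{\alpha_\ell}$ for
$\ell<n$, and $w\subseteq n$, there are $\zeta<\xi<\kappa$ with
$\{\ell<n:t^\ell_\zeta<t^\ell_\xi\}=w$.
\item $\bU_{J^\bd_\kappa}(\chi)$ is the least size of a family
$\cA\subseteq[\chi]^\kappa$ such that for each $f:\kappa\to\chi$ some
$A\in\cA$ has $f^{-1}[A]$ unbounded in $\kappa$.
\item The {\em density\/} of a linear order is the least size of a set meeting
all its nonempty open intervals. $\Ded^+(\mu)$ is the first cardinal which is
not the size of a linear order of density $\le\mu$.
\end{enumerate}
\end{definition}

\begin{theorem}[Shelah]
\label{ens}
If $\mu<\kappa=\cf(\kappa)<\chi<\Ded^+(\mu)$ and
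$2^\mu<\lambda\le\bU_{J^\bd_\kappa}(\chi)$, then there is an entangled
sequence of $\lambda$ linear orders, each of size $\kappa$ and density $\mu$.
\end{theorem}

\begin{proof}
Take a linear order of size $\chi$ with a dense set $D$ of size $\le\mu$. The
map $t\mapsto\{q\in D:q<t\}$ is at most two-to-one, so there is a chain $\cJ$
of size $\chi$ in $(\cP(\mu),\subseteq)$. Give $\cJ$ the topology inherited
from the product space ${}^\mu2$. It has weight $\le\mu$, and the open rays of
$\cJ$ are open in it.

For $w\subseteq n<\omega$ and $s',s\in\cJ^n$, write $s'<_ws$ if
$s'(\ell)\subsetneq s(\ell)$ for all $\ell\in w$ and
$s'(\ell)\supsetneq s(\ell)$ for all $\ell\in n\setminus w$. For $n=0$ this
holds vacuously. Given $E\subseteq\cJ^n\times\cJ$ of size $\le\mu$, define two
functions from $\cJ^n$ to $\cP(\mu)$ by
\begin{align*}
F^+_{w,E}(s)&=\bigcup\{t':(s',t')\in E,\ s'<_ws\},\\
F^-_{w,E}(s)&=\bigcap\{t':(s',t')\in E,\ s'<_ws\},
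\end{align*}
where $\bigcap\emptyset=\mu$. Let $\cF_n$ be the set of all these functions,
so $|\cF_n|\le2^\mu$.

\begin{claim}
\label{step}
Let $\cI_0,\ldots,\cI_n\in[\cJ]^\kappa$, with
$\langle\cI_\ell:\ell<n\rangle$ entangled. If
$|\cI_n\cap F[\prod_{\ell<n}\cI_\ell]|<\kappa$ for all $F\in\cF_n$, then
$\langle\cI_\ell:\ell\le n\rangle$ is entangled.
\end{claim}

\begin{proof}[Proof of the Claim]
Suppose not. By adding coordinates we may assume that the counterexample
involves all $n+1$ orders. So there are $w\subseteq n$ and points
$(s_\zeta,t_\zeta)\in(\prod_{\ell<n}\cI_\ell)\times\cI_n$ for $\zeta<\kappa$,
one-to-one in each coordinate, such that
\[\zeta<\xi\ \&\ s_\zeta<_ws_\xi\quad\Rightarrow\quad t_\zeta\subseteq t_\xi,\]
or such that the same holds with $\supseteq$. Taking complements in $\mu$
interchanges the two cases, and interchanges $F^+$ and $F^-$, so we treat the
first.

Choose $N\in[\kappa]^{\le\mu}$ such that $E=\{(s_\zeta,t_\zeta):\zeta\in N\}$
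is dense in $\{(s_\zeta,t_\zeta):\zeta<\kappa\}$, and let $F=F^+_{w,E}$. For
$\xi>\sup N$ we have $F(s_\xi)\subseteq t_\xi$, and by assumption equality
holds for fewer than $\kappa$ indices. As $\mu<\kappa=\cf(\kappa)$, some
$q<\mu$ belongs to $t_\xi\setminus F(s_\xi)$ for $\kappa$ many $\xi$. Since
$\langle\cI_\ell:\ell<n\rangle$ is entangled, among these indices there are
$\zeta<\xi$ with $s_\zeta<_ws_\xi$. The open set
$\{(s,t):s<_ws_\xi,\ q\in t\}$ contains $(s_\zeta,t_\zeta)$, so it meets $E$.
Hence $q\in F(s_\xi)$, a contradiction.
\end{proof}

Now choose $\cI_\alpha\in[\cJ]^\kappa$ by recursion on $\alpha<\lambda$. At
stage $\alpha$ consider the singletons of $\cJ$ and the sets
\[\cJ\cap F[\cI_{\beta_0}\times\cdots\times\cI_{\beta_{n-1}}]\qquad
(n<\omega,\ F\in\cF_n,\ \beta_0,\ldots,\beta_{n-1}<\alpha).\]
These are at most $|\alpha|+2^\mu<\bU_{J^\bd_\kappa}(\chi)$ sets, each
included in a member of $[\cJ]^\kappa$. So there is $f:\kappa\to\cJ$ under
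which they all have bounded preimages. Then $\cI_\alpha=\Rang(f)$ has size
$\kappa$ and meets each of them in fewer than $\kappa$ points. By \ref{step}
and induction on the length, every finite subsequence of
$\langle\cI_\alpha:\alpha<\lambda\rangle$ is entangled, hence so is the whole
sequence.

Each $\cI_\alpha$ has density $\le\mu$. To make the density exactly $\mu$,
append a copy of the ordinal $\mu$. This preserves entangledness, as at most
$\mu$ terms of a one-to-one sequence lie in the new part.
\end{proof}

\begin{remark}
The final recursion is that of \cite{Sh641}, and \ref{step} takes the place of
Main Claim 3.3.1 there. Avoiding functions coded by small dense sets is a
classical method going back to Sierpi\'nski. For its use in building entangled
sets of reals see Bonnet and Shelah \cite{BS} and Todor\v{c}evi\'c \cite{T1}.
\end{remark}

\section{On spread which is not attained}

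A sequence in a Boolean algebra $\bB$ is {\em ideal independent\/} if no term
lies below a finite join of other terms. It is {\em left separated\/} if no
term lies below a finite join of later terms, and {\em right separated\/} if
no term lies below a finite join of earlier terms. Let $s^+(\bB)$,
$\hd^+(\bB)$, $\hL^+(\bB)$ be the first cardinals which are not lengths of
such sequences, respectively. If $s^+(\bB)$ is a limit cardinal $\lambda$,
then the spread $s(\bB)$ equals $\lambda$ and is not attained. See \cite{M}
and \cite{RS} for the history of the attainment problem.

\begin{hypothesis}
\label{hyp3}
\begin{enumerate}
\item[(a)] $\mu<\kappa=\cf(\lambda)<\lambda$.
\item[(b)] $\delta$ is a limit ordinal, and the $\lambda_i$ ($i<\delta$) are
infinite regular cardinals below $\mu$, strictly increasing with $i$.
\item[(c)] $J$ is a proper ideal on a set $A\subseteq\delta$, and
$\langle g_j:j<\kappa\rangle$ is increasing and cofinal in
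$(\prod_{i\in A}\lambda_i,<_J)$.
\item[(d)] The $h_\alpha$ ($\alpha<\lambda$) are distinct functions on a
subset of $\delta$.
\item[(e)] For each $i<\delta$ there are fewer than $\lambda_i$ restrictions
$g_j\restriction i$, $h_\alpha\restriction i$.
\end{enumerate}
\end{hypothesis}

This covers parts (2) and (3) of \cite[Theorem 4.2]{Sh641}. In part (2) the
$h_\alpha$ have domain $\delta\setminus A$. In part (3) they have domain
$\delta$, and the $g_j$ are among their restrictions to $A$. (Clause (f) of
part (3) is printed with ``$=\lambda_i$'', which is impossible for $i=0$. We
read ``$<\lambda_i$'', as in its application there.) Part (1) is \ref{strong}
below.

\begin{theorem}[Shelah]
\label{spread}
Under \ref{hyp3} there is a Boolean algebra $\bB$ with
\[|\bB|=s(\bB)=s^+(\bB)=\hd^+(\bB)=\hL^+(\bB)=\lambda.\]
\end{theorem}

\begin{proof}
Partition $\lambda$ into sets $P_j$ ($j<\kappa$) of size $<\lambda$; their
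sizes necessarily have supremum $\lambda$. Put $f_\alpha=g_j$ for
$\alpha\in P_j$. For $i<\delta$ write $\alpha\sim_i\beta$ if
$f_\alpha\restriction i=f_\beta\restriction i$ and
$h_\alpha\restriction i=h_\beta\restriction i$, and call the equivalence
classes {\em $i$-cones}. There are fewer than $\lambda_i$ of them, so there
are at most $\mu$ cones altogether. Distinct ordinals lie in distinct
$i$-cones for all large $i$. Define
\[\alpha\prec\beta\quad\Leftrightarrow\quad
(\exists i\in A)\big(\alpha\sim_i\beta\ \&\ f_\alpha(i)<f_\beta(i)\big).\]
This relation is transitive (use the smaller of the two witnesses), so it is a
strict partial order. Moreover:
\begin{enumerate}
\item[$(*)$] if $C,C'$ are distinct $i$-cones, then $\alpha\prec\beta$ has the
same truth value for all $\alpha\in C$ and $\beta\in C'$.
\end{enumerate}
Indeed a witness must be below $i$, so only the restrictions to $i$ matter.

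Let $\bB\subseteq\cP(\lambda)$ be generated by the sets
$x_\beta=\{\alpha:\alpha\preceq\beta\}$ for $\beta<\lambda$. If $\beta\in P_j$
then $x_\beta\cap P_j=\{\beta\}$, so $\langle x_\beta:\beta\in P_j\rangle$ is
ideal independent. Hence $|\bB|=\lambda$, and the other four cardinals are at
least $\lambda$. It remains to exclude left and right separated sequences of
length $\lambda$.

\begin{claim}
\label{one}
If $S\in[\lambda]^\lambda$ and $\alpha_\xi<\lambda$ for $\xi\in S$, then
$\alpha_\zeta\preceq\alpha_\xi$ for some $\zeta<\xi$ in $S$, and also for some
$\zeta>\xi$ in $S$.
\end{claim}

\begin{proof}[Proof of the Claim]
We may assume that the $\alpha_\xi$ are distinct, so they meet $\kappa$ many
of the $P_j$. Choose $S'\subseteq S$ of order type $\kappa$ on which they lie
in distinct $P_j$. Call a cone {\em large\/} if it contains $\alpha_\xi$ for
$\kappa$ many $\xi\in S'$. Let $W$ consist of those $\alpha_\xi$ ($\xi\in S'$)
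which lie only in large cones. There are at most $\mu<\kappa$ cones, so
$|W|=\kappa$. Therefore $\{f_\alpha:\alpha\in W\}$ is cofinal modulo $J$, and
in particular has no pointwise bound in $\prod_{i\in A}\lambda_i$.

So for some $i\in A$ the set $\{f_\alpha(i):\alpha\in W\}$ has size
$\lambda_i$. As there are fewer $i$-cones than that, we find
$\alpha\sim_i\beta$ in $W$ with $f_\alpha(i)<f_\beta(i)$. Every member of the
$(i+1)$-cone of $\alpha$ is $\prec$ every member of the $(i+1)$-cone of
$\beta$. Both cones are large, so we can pick indices from $S'$ for them in
either order.
\end{proof}

\begin{claim}
\label{many}
Let $\lhd$ be $<$ or $>$, and let $a_\xi\in\bB$ for $\xi<\lambda$. Then some
$a_\xi$ is covered by finitely many $a_\zeta$ with $\zeta\lhd\xi$.
\end{claim}

\begin{proof}[Proof of the Claim]
Write $a_\xi=\tau(x_{\alpha(\xi,0)},\ldots,x_{\alpha(\xi,m-1)})$, where $\tau$
is a Boolean term and the $\alpha(\xi,k)$ lie in distinct $i$-cones $C_k$, for
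some $i$. Since $\mu<\cf(\lambda)$, after passing to a subsequence of length
$\lambda$ we may assume that $\tau,m,i$ and the $C_k$ do not depend on $\xi$.
By $(*)$, all the $a_\xi$ agree outside $\bigcup_{k<m}C_k$, and
$a_\xi\cap C_k$ is
\[\emptyset,\qquad C_k,\qquad C_k\cap x_{\alpha(\xi,k)}\qquad\mbox{or}\qquad
C_k\setminus x_{\alpha(\xi,k)},\]
the alternative depending only on $k$.

Suppose the claim fails. Then for each $\xi>0$ there is $k<m$ such that
$a_\xi\cap C_k$ is included in no $a_\zeta$ with $\zeta\lhd\xi$. One $k$ works
for all $\xi$ in a set $S$ of size $\lambda$. By \ref{one} there is a pair
$\zeta\lhd\xi$ in $S$ with $x_{\alpha(\xi,k)}\subseteq x_{\alpha(\zeta,k)}$,
and there is such a pair with the reverse inclusion. For one of the two pairs
$a_\xi\cap C_k\subseteq a_\zeta$, a contradiction.
\end{proof}

Thus $s^+(\bB),\hd^+(\bB),\hL^+(\bB)\le\lambda$, and the theorem follows.
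\end{proof}

\begin{conclusion}
\label{strong}
If $\mu$ is a strong limit cardinal and
$\aleph_0<\cf(\mu)<\mu<\cf(\lambda)<\lambda\le2^\mu$, then there is an algebra
as in \ref{spread}.
\end{conclusion}

\begin{proof}
We quote the following from pcf theory \cite[Ch.~II, 5.4 and Ch.~VIII,
\S1]{Shg}. If $\mu$ is a singular strong limit cardinal of uncountable
cofinality and $\kappa\in(\mu,2^\mu]$ is regular, then there are regular
cardinals $\lambda_i$ ($i<\cf(\mu)$), increasing to $\mu$, whose product has
an increasing cofinal sequence of length $\kappa$ modulo the ideal of bounded
sets.

Apply this to $\kappa=\cf(\lambda)$. The property passes to cofinal
subsequences of the $\lambda_i$, so we may assume
$|\prod_{i'<i}\lambda_{i'}|<\lambda_i$ for all $i$. The whole product has size
$\mu^{\cf(\mu)}=2^\mu$, so it contains distinct $h_\alpha$ for
$\alpha<\lambda$. Now \ref{hyp3} holds with $A=\delta=\cf(\mu)$.
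\end{proof}

\begin{remark}
The idea of pairing a scale, constant on blocks, with $\lambda$ distinct
functions is from \cite[\S4]{Sh641}. The algebra there is given by generators
and relations, and the order $\prec$ is implicit in the two-valued
homomorphisms which bound its spread from below. The upper bound is proved
there with nested $\Delta$-systems and a property of finite tuples from a
scale. Here \ref{many} reduces it to \ref{one}, which concerns single
functions. The splitting argument in \ref{one} is a standard use of scales;
compare Todor\v{c}evi\'c \cite{T2} and \cite[Ch.~II, \S4]{Shg}.
\end{remark}

\begin{thebibliography}{10}

\bibitem{BR}
R.~Bonnet and M.~Rubin.
\newblock On well-generated Boolean algebras.
\newblock {\em Annals of Pure and Applied Logic}, 105:1--50, 2000.

\bibitem{BS}
R.~Bonnet and S.~Shelah.
\newblock Narrow Boolean algebras.
\newblock {\em Annals of Pure and Applied Logic}, 28:1--12, 1985.

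\bibitem{D}
G.~W. Day.
\newblock Superatomic Boolean algebras.
\newblock {\em Pacific Journal of Mathematics}, 23:479--489, 1967.

\bibitem{M}
J.~D. Monk.
\newblock {\em Cardinal Invariants on Boolean Algebras}, volume 142 of
{\em Progress in Mathematics}.
\newblock Birkh\"auser, Basel, 1996.

\bibitem{RS}
A.~Ros{\l}anowski and S.~Shelah.
\newblock Forcing for hL and hd.
\newblock {\em Colloquium Mathematicum}, 88:273--310, 2001.
{\tt arXiv:math/9808104}.

\bibitem{Shg}
S.~Shelah.
\newblock {\em Cardinal Arithmetic}, volume 29 of {\em Oxford Logic Guides}.
\newblock Oxford University Press, 1994.

\bibitem{Sh641}
S.~Shelah.
\newblock Constructing Boolean algebras for cardinal invariants.
\newblock {\em Algebra Universalis}, 45:353--373, 2001.
Our references are to the text of {\tt arXiv:math/9712286}.

\bibitem{Sh704}
S.~Shelah.
\newblock Superatomic Boolean algebras: maximal rigidity.
\newblock In {\em Set Theory (Piscataway, NJ, 1999)}, volume 58 of {\em DIMACS
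Series in Discrete Mathematics and Theoretical Computer Science}, pages
107--128. American Mathematical Society, 2002.
{\tt arXiv:math/0009075}.

\bibitem{T1}
S.~Todor\v{c}evi\'c.
\newblock Remarks on chain conditions in products.
\newblock {\em Compositio Mathematica}, 55:295--302, 1985.

\bibitem{T2}
S.~Todor\v{c}evi\'c.
\newblock Remarks on cellularity in products.
\newblock {\em Compositio Mathematica}, 57:357--372, 1986.

\end{thebibliography}

\end{document}
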